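# A SHORT PROOF OF UNIQUENESS IN INVERSE SCATTERING ON THE LINE FOR A GENERALIZED NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: The Schrödinger equation on the line is studied with a compactly supported potential that is a power series in the wave function. A short, self-contained proof is given of the theorem of Aktosun, Papanicolaou, and Zisis that the small-amplitude scattering data determine the potential. The linear and nonlinear terms are handled by one argument, based on a Wronskian identity and Plancherel's theorem.

**Mathematics Subject Classification (2020):** 34A55, 34L25, 34L30

**Keywords:** inverse scattering, nonlinear potential, Wronskian identity, products of Jost solutions

## 1. INTRODUCTION

We study the equation
$$-u''+Q(x,u)\,u=k^2u,\qquad x\in\mathbf R,\tag{1.1}$$
in which
$$Q(x,u)=\sum_{n=0}^\infty q_n(x)\,u^n.\tag{1.2}$$
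The $q_n$ are bounded measurable functions, possibly complex valued, that vanish outside a fixed interval $[0,b]$. Writing $\|\cdot\|$ for the norm of $L_\infty(0,b)$, we assume that $\sum_n\|q_n\|u^n$ converges for every $u$. Two potentials are identified if their coefficients agree almost everywhere.

For real $k\ne0$ and a small real or complex amplitude $\varepsilon$, let $u(x;k)$ be the solution with
$$u(x;k)=\varepsilon e^{-ikx},\qquad x\le0.\tag{1.3}$$
To the right of the support it has the form
$$u(x;k)=A(k;\varepsilon)\,e^{ikx}+B(k;\varepsilon)\,e^{-ikx},\qquad x\ge b.\tag{1.4}$$
The direct problem asks for $A$ and $B$ when $Q$ is known, and the inverse problem asks for $Q$ when $A$ and $B$ are known.

Aktosun, Papanicolaou, and Zisis [1, Theorem 5.2] proved, for real $q_n$, that $Q$ is determined by the values of $A$ and $B$ for $k$ in any subinterval of the positive axis and $|\varepsilon|\le\delta$, with any $\delta>0$. They expand $u$ in powers of $\varepsilon$ and obtain an infinite hierarchy of linear problems. The first is solved by quoting linear inverse scattering theory. The others are converted into integral equations through the Green's function and the spectral theory of the linear operator, and these equations are then inverted.

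Our proof needs none of the hierarchy, the Green's function, spectral theory, or linear inverse scattering. We regard $Q(x,u(x;k))$ as an ordinary linear potential and take the Wronskian of two solutions of the nonlinear equations. As $\varepsilon\to0$, this isolates the first coefficient at which two potentials differ, whether or not it is $q_0$. Plancherel's theorem then shows that the difference is zero. The only other facts used are local solvability of ordinary differential equations, Gronwall's inequality, and elementary properties of entire functions. The result is slightly stronger than that of [1]: the $q_n$ may be complex, and only the ratio $A/B$ is needed, on a countable set.

Several ingredients have earlier sources. The closest is [1], from which we take the idea of comparing an integral of a product of Jost solutions with a Fourier transform on a high horizontal line in the $k$-plane. Our Proposition 4.1 is a Fourier-integral version of the estimate in Theorem 5.1 there. For linear equations, proofs of uniqueness by completeness of products of solutions go back to Borg [2]. Ramm [3] combines a Wronskian identity with such completeness, which he obtains from transformation kernels; we do not need those kernels. The estimates in Proposition 2.1 are of a standard type [4]. Small-amplitude limits appear in Weder's time-dependent work [5] and underlie the method of higher order linearization [6,7]. For related results on nonlinear Helmholtz equations in higher dimensions, see [8,9]. We know of no proof of the theorem of [1] other than the original one.

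Section 2 contains an estimate for the linear equation and the solution of the direct problem. The Wronskian identity is derived in Section 3, and the uniqueness theorem is proved in Section 4. The last two sections are not needed for that proof: Section 5 turns it into a reconstruction, and Section 6 gives two examples.

## 2. PRELIMINARIES

For $V\in L_\infty(0,b)$ and $k\in\mathbf C$, let $y_V(x;k)$ be the solution on $[0,b]$ of the linear problem
$$-y''+Vy=k^2y,\qquad y(0)=1,\quad y'(0)=-ik.\tag{2.1}$$
In particular, $y_0(x;k)=e^{-ikx}$.

**Proposition 2.1.** *The function $y_V$ is continuous in $(x,k)$ and entire in $k$. If $\|V\|,\|W\|\le M$ and $\Lambda:=e^{Mb^2}$, then for $x\in[0,b]$, $\operatorname{Im}k\ge0$, and $k\neq0$,*
$$|e^{ikx}y_V|\le\Lambda,\qquad |e^{ikx}(y_V-y_W)|\le\frac{b\Lambda^2}{|k|}\,\|V-W\|.\tag{2.2}$$

PROOF: In terms of $m_V:=e^{ikx}y_V$, problem (2.1) reads
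$$m_V(x)=1+\int_0^xD(x-t)\,V(t)\,m_V(t)\,dt,\qquad D(t):=\int_0^te^{2ikr}\,dr.\tag{2.3}$$
The successive approximations for this Volterra equation converge uniformly for $x\in[0,b]$ and bounded $k$, which gives the first assertion.

For $\operatorname{Im}k\ge0$ we have both $|D|\le b$ and $|D|\le1/|k|$ on $[0,b]$. Gronwall's inequality applied to (2.3) gives $|m_V|\le\Lambda$. Subtracting the equations for $V$ and $W$, we then find
$$|m_V(x)-m_W(x)|\le\frac{b\Lambda}{|k|}\,\|V-W\|+bM\int_0^x|m_V-m_W|\,dt,$$
and Gronwall's inequality gives the second bound. ∎

Given $Q$, choose $M\ge\sum_n(n+1)\|q_n\|$. For almost every $x$,
$$|Q(x,u)|\le M,\qquad|Q(x,u)-Q(x,v)|\le M|u-v|,\qquad |u|,|v|\le1.\tag{2.4}$$

**Proposition 2.2.** *For real $k\ne0$ and $|\varepsilon|<1/\Lambda$, equation (1.1) has a unique solution satisfying (1.3). On $[0,b]$ it obeys*
$$|u|\le\Lambda|\varepsilon|<1,\qquad u=\varepsilon\,y_V\quad\text{with}\quad V(x):=Q(x,u(x;k)).\tag{2.5}$$

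PROOF: The nonlinearity is locally Lipschitz in $u$, uniformly in $x$. Hence the solution is unique and continues as long as it stays bounded. While $|u|\le1$, it solves the linear equation with the potential $V$, and $|V|\le M$. Thus $u=\varepsilon y_V$ there, and (2.2) gives $|u|\le\Lambda|\varepsilon|<1$. So $|u|$ never reaches $1$ on $[0,b]$. For $x\ge b$ the equation is linear. ∎

## 3. THE WRONSKIAN IDENTITY

Let $\tilde Q$ be a second potential, and mark the quantities belonging to it with a tilde. Let $y:=y_{q_0}$ and $\tilde y:=y_{\tilde q_0}$. For an integer $p\ge0$, put
$$f:=q_p-\tilde q_p,\qquad\Phi(k):=\int_0^bf(x)\,y(x;k)^{p+1}\,\tilde y(x;k)\,dx.\tag{3.1}$$
By Proposition 2.1, $\Phi$ is entire.

**Proposition 3.1.** *Suppose that $q_n=\tilde q_n$ for all $n<p$, which is no restriction when $p=0$. Then, for every real $k\ne0$,*
$$\lim_{\varepsilon\to0}\frac{2ik\,(A\tilde B-\tilde AB)}{\varepsilon^{p+2}}=\Phi(k).\tag{3.2}$$

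PROOF: Fix $k$, and take one $M$ for both potentials. All $O$-terms refer to the norm $\|\cdot\|$ as $\varepsilon\to0$. With $V$ and $\tilde V$ as in (2.5), we have $(u'\tilde u-u\tilde u')'=(V-\tilde V)\,u\tilde u$. The Wronskian vanishes at $x=0$ by (1.3) and is evaluated at $x=b$ by (1.4). Therefore
$$2ik\,(A\tilde B-\tilde AB)=\int_0^b(V-\tilde V)\,u\,\tilde u\,dx.\tag{3.3}$$

Since $u=O(\varepsilon)$, we have $V=q_0+O(\varepsilon)$, and similarly $\tilde V=\tilde q_0+O(\varepsilon)$. Hence (2.2) and (2.5) give
$$u=\varepsilon y+O(\varepsilon^2),\qquad\tilde u=\varepsilon\tilde y+O(\varepsilon^2),\qquad u-\tilde u=O\big(\varepsilon\|V-\tilde V\|\big).\tag{3.4}$$
Now write
$$V-\tilde V=\big[Q(x,u)-\tilde Q(x,u)\big]+\big[\tilde Q(x,u)-\tilde Q(x,\tilde u)\big].$$
The first bracket equals $fu^p+O(\varepsilon^{p+1})$, and the second is at most $M|u-\tilde u|$ in modulus. By (3.4),
$$V-\tilde V=\varepsilon^pf\,y^p+O(\varepsilon^{p+1})+O\big(\varepsilon\|V-\tilde V\|\big).\tag{3.5}$$
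Take norms in (3.5). For small $\varepsilon$ the last term is absorbed by the left side, so $\|V-\tilde V\|=O(\varepsilon^p)$. That term is therefore itself $O(\varepsilon^{p+1})$. Inserting (3.4) and (3.5) in (3.3) gives (3.2). ∎

## 4. UNIQUE DETERMINATION OF $Q(x,u)$

Let $N:=p+2$. We write $\|\cdot\|_2$ for the norm of $L_2(0,b)$ and $\hat g(\sigma):=\int_0^be^{-i\sigma x}g(x)\,dx$.

**Proposition 4.1.** *There is a constant $C>0$, depending only on $b$, $p$, and a bound for $\|q_0\|$ and $\|\tilde q_0\|$, such that for every $\tau>0$ the function $g(x):=e^{N\tau x}f(x)$ satisfies*
$$\int_{-\infty}^\infty\big|\Phi(s+i\tau)-\hat g(Ns)\big|^2\,ds\le\frac{\pi bC^2}{\tau}\,\|g\|_2^2.\tag{4.1}$$

PROOF: Let $k=s+i\tau$. By (2.2) with $W=0$, both $e^{ikx}y$ and $e^{ikx}\tilde y$ are bounded and differ from $1$ by at most a constant times $1/|k|$. The same is then true of a product of $N$ such factors, so
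$$y^{p+1}\tilde y=e^{-iNsx}\,e^{N\tau x}\,[1+r(x;k)],\qquad|r(x;k)|\le C/|k|.$$
From (3.1) and the Cauchy–Schwarz inequality,
$$\big|\Phi(s+i\tau)-\hat g(Ns)\big|^2\le\frac{bC^2\,\|g\|_2^2}{s^2+\tau^2}.$$
Integrate over $s$. ∎

We can now prove the main theorem.

**Theorem 4.2.** *Let $S\subset\mathbf R\setminus\{0\}$ have a finite accumulation point. Suppose that, for each $k\in S$, the equality $A\tilde B=\tilde AB$ holds along some sequence of nonzero amplitudes $\varepsilon\to0$. Then $Q=\tilde Q$.*

*In particular, at most one potential corresponds to given values of $A(k;\varepsilon)$ and $B(k;\varepsilon)$ for $k$ in a subinterval of the positive axis and $|\varepsilon|\le\delta$, however small $\delta>0$ is, and whether $\varepsilon$ is taken real or complex.*

PROOF: If $Q\neq\tilde Q$, let $p$ be the least index for which $f=q_p-\tilde q_p$ is nonzero in $L_\infty(0,b)$. By (3.2) the entire function $\Phi$ vanishes on $S$, and hence everywhere. Plancherel's theorem and (4.1) then give
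$$\frac{2\pi}{N}\,\|g\|_2^2=\int_{-\infty}^\infty|\hat g(Ns)|^2\,ds\le\frac{\pi bC^2}{\tau}\,\|g\|_2^2.$$
For $\tau>NbC^2/2$ this forces $g=0$. Thus $f=0$, a contradiction. ∎

## 5. RECOVERY OF THE COEFFICIENTS

The same two propositions recover every coefficient, including $q_0$. Suppose that $A$ and $B$ are known for $k\in S$ and small $\varepsilon$, and that $q_n$ has been found for $n<p$. Take $\rho\ge\max\{\|q_0\|,\|q_p\|\}$. Let $C$ be the constant of Proposition 4.1 for the bound $\rho$, and set
$$\tau:=2NbC^2,\qquad\|h\|_*:=\|e^{N\tau x}h\|_2.$$

For a trial function $h$ with $\|h\|\le\rho$, solve the direct problem for
$$\tilde Q=\sum_{n<p}q_nu^n+h\,u^p.$$
Formula (3.2) gives the corresponding function $\Phi=\Phi_h$ on $S$, and analytic continuation gives it on $\mathbf C$. Define
$$(Th)(x):=h(x)+\frac N{2\pi}\,e^{-N\tau x}\int_{-\infty}^\infty e^{iNsx}\,\Phi_h(s+i\tau)\,ds,\qquad x\in[0,b].\tag{5.1}$$
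The Fourier integral exists in the $L_2$ sense by (4.1). Finally, let $\Pi$ be the nearest-point projection of $\mathbf C$ onto the disc $|z|\le\rho$, applied pointwise.

**Proposition 5.1.** *The iterates $h_0:=0$, $h_{j+1}:=\Pi Th_j$ satisfy $\|h_j-q_p\|_*\le2^{-j}\|q_p\|_*$.*

PROOF: With $g=e^{N\tau x}(q_p-h)$, Fourier inversion gives, on $[0,b]$,
$$e^{N\tau x}(Th-q_p)=\frac N{2\pi}\int_{-\infty}^\infty e^{iNsx}\big[\Phi_h(s+i\tau)-\hat g(Ns)\big]\,ds.$$
By Plancherel's theorem and (4.1),
$$\|Th-q_p\|_*^2\le\frac{NbC^2}{2\tau}\,\|g\|_2^2=\frac14\,\|h-q_p\|_*^2.$$
Since $|q_p|\le\rho$, applying $\Pi$ does not increase the pointwise distance to $q_p$. ∎

Every sufficiently large $\rho$ gives the same limit. Hence $q_p=\lim_{\rho\to\infty}\lim_{j\to\infty}h_j$, a formula that requires no a priori bound. For $p\ge1$, the iteration without $\Pi$ is the analog of the Neumann series in Section 5 of [1].

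## 6. EXAMPLES

First let $Q=q_p(x)u^p$ with $p\ge1$, and compare it with $\tilde Q=0$. Then $y=\tilde y=e^{-ikx}$, $\tilde A=0$, and $\tilde B=\varepsilon$, so (3.2) becomes
$$\lim_{\varepsilon\to0}\frac{2ik\,A(k;\varepsilon)}{\varepsilon^{p+1}}=\int_0^bq_p(x)\,e^{-i(p+2)kx}\,dx.$$
For $p=2$ this agrees with formula (6.2) of [1]. The left side of (4.1) vanishes in this case, and the iteration of Section 5 gives $h_1=q_p$.

Next let $Q=-12\pi^2/b^2$ on $[0,b]$, and take $k=2\pi/b$. On $[0,b]$ the solution is a combination of $e^{\pm4\pi ix/b}$, so $u$ and $u'$ have the same values at $b$ as at $0$. Since $e^{ikb}=1$, we get $A=0$ and $B=\varepsilon$ for every $\varepsilon$, exactly as for the zero potential. Thus the set $S$ in Theorem 4.2 cannot be reduced to a single point, even if all amplitudes are used.
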